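\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[The sharp threshold for asymptotic boundary spectral data]{The sharp threshold for the identification of metrics and potentials through asymptotic boundary spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the Dirichlet eigenvalues and the Neumann traces of the eigenfunctions must be known in order to identify a Schr\"odinger operator when the geometry and the observed part of the boundary are arbitrary. In dimension $n\ge2$, and for regular weights $\omega$, errors of size $e^{-\omega(k^{1/n})}$ on the $k$-th eigenpair can be allowed if and only if $\int_1^\infty\omega(t)t^{-2}dt=\infty$. When the integral converges, uniqueness fails for metrics observed on the whole boundary, and for potentials in an ellipsoid observed outside an arbitrarily thin band. We also exhibit sets of indices of density zero whose eigenpairs determine every compact manifold and every smooth potential.
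\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the problem}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary, for instance the closure of a smooth bounded domain $\Omega\subset\R^n$. Let $q\in L^p(M,\R)$ with $n/2<p<\infty$. The Dirichlet realization $A$ of $-\Delta_g+q$ (see Appendix \ref{app}) has eigenvalues $\lambda_1\le\lambda_2\le\dots$ and an orthonormal basis of associated eigenfunctions $\phi_k$. We put $\psi_k=\partial_\nu\phi_k|_{\partial M}$, where $\nu$ is the outward unit normal.

Consider two such triples $(M_j,g_j,q_j)$, $j=1,2$, each with a chosen eigenbasis. Suppose that their boundaries share a nonempty open set $\Gamma$, identified through a diffeomorphism. We measure the discrepancy between their $k$-th eigenpairs by
\[
\delta_k=|\lambda_{1,k}-\lambda_{2,k}|+\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}\in[0,\infty],
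\]
where $\Gamma$ carries the surface measure $dS$ of $g_1$. This paper asks how small $\delta_k$ has to be, and for which $k$, for the two operators to be the same.

The subject starts with the one-dimensional theorems of Borg \cite{Bo} and Levinson \cite{L}. For a Euclidean domain and $\Gamma=\partial\Omega$, Nachman, Sylvester and Uhlmann \cite{NSU} proved that $q_1=q_2$ if all the $\delta_k$ vanish. Singular potentials were treated in \cite{PS,P}, and Isozaki \cite{I} showed that finitely many indices can be disregarded. Choulli and Stefanov \cite{CS} found that fast polynomial decay of $\delta_k$ is enough. Their hypothesis was reduced in \cite{KKS,S} to
\begin{equation}\label{weak}
\lambda_{1,k}-\lambda_{2,k}\to0,\qquad \sum_k\norm{\psi_{1,k}-\psi_{2,k}}^2_{L^2(\Gamma)}<\infty,
\end{equation}
and Bellassoued, Kian, Mannoubi and Soccorsi \cite{BKMS} obtained uniqueness under \eqref{weak} for unbounded potentials. Simple manifolds with a known metric are considered in \cite{BCFKS}. For recent work on stability, magnetic fields and Robin conditions, see \cite{KS,CT,MM}. The approach to asymptotic data used in \cite{CS,KKS,S,BKMS,BCFKS} relies on a high frequency Born approximation. It needs a known and simple geometry, and observations on all of the boundary.

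For exact data these restrictions are removed by the boundary control method. The data determine the manifold \cite{BK}, and an arbitrary open set $\Gamma$ suffices \cite{KKL,KOP,KMO}. Katchalov and Kurylev \cite{KK} allowed finitely many missing eigenpairs. On a known closed manifold, under geometric and observability assumptions, Feizmohammadi and Krupchyk \cite{FK} recovered the potential from unnormalized eigenfunctions when a sparse infinite set of eigenpairs is missing. We are not aware of an earlier uniqueness theorem for asymptotic data on an arbitrary part of the boundary or on an arbitrary manifold.

\subsection{Main results}
We call $\omega:(0,\infty)\to(0,\infty)$ a \emph{weight} if $\omega(t)$ is nondecreasing and $\omega(t)/t$ is nonincreasing. We consider the condition
\begin{equation}\label{rate}
\delta_k\le Ce^{-\omega(k^{1/n})},\qquad k\ge1,
\end{equation}
where the constant $C$ is arbitrary.

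\begin{theorem}\label{t1}
Let $n\ge2$ and let $\omega$ be a weight. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_1^\infty\frac{\omega(t)}{t^2}\,dt=\infty$.
\item[(ii)] For every smooth bounded domain $\Omega\subset\R^n$, every nonempty open set $\Gamma\subset\partial\Omega$ and all real $q_1,q_2\in C^\infty(\overline\Omega)$, condition \eqref{rate} implies $q_1=q_2$.
\item[(iii)] Any two $n$-dimensional manifolds as above which satisfy \eqref{rate} with $q_1=q_2=0$ and $\Gamma=\partial M_1=\partial M_2$ are isometric.
\end{enumerate}
\end{theorem}

Thus errors of order $\exp(-ck^{1/n}/\log k)$ never affect uniqueness, while errors of order $\exp(-k^{1/n}/\log^{1+\epsilon}k)$ can. Both halves of Theorem \ref{t1} follow from stronger results. The uniqueness half needs neither a regular decay of the errors nor information on every index. Set
\[
\rho(t)=\inf_{k\ge1}\Big(|t-k^{1/n}|+\log^+\frac1{\delta_k}\Big)\in[0,\infty].
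\]

\begin{theorem}\label{t2}
Assume that
\begin{equation}\label{crit}
\int_1^\infty\frac{\rho(t)}{t^2}\,dt=\infty .
\end{equation}
Then, for every $\lambda\in\R$,
\begin{equation}\label{kern}
\sum_{\lambda_{1,k}=\lambda}\psi_{1,k}(x)\overline{\psi_{1,k}(y)}=\sum_{\lambda_{2,k}=\lambda}\psi_{2,k}(x)\overline{\psi_{2,k}(y)}\quad\text{for a.e. }(x,y)\in\Gamma\times\Gamma .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $q_1,q_2$ are smooth, there is an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$ such that $\Psi|_\Gamma=\mathrm{id}$ and $q_1=q_2\circ\Psi$.
\item[(b)] Suppose that both manifolds are the same Euclidean domain $\overline\Omega$. Then $q_1=q_2$ if $\Omega$ is convex and the potentials are bounded. The same holds for potentials in $L^p(\Omega)$ and any $\Omega$, if $n\ge3$ and $\Gamma=\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
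Let $a_1<b_1<a_2<b_2<\dots$ be real numbers, with $a_1\ge1$ and
\[
\sum_m(1-a_m/b_m)^2=\infty .
\]
If $\delta_k=0$ for all $k\in\bigcup_m[a_m,b_m]$, then the conclusions of Theorem \ref{t2} hold.
\end{corollary}

For example, the integers in $\bigcup_{m\ge2}[2^m,2^m(1+m^{-1/2})]$ have density zero. The eigenpairs with these indices, observed on any $\Gamma$, determine any compact manifold and any smooth potential on it. So does any infinite family of blocks $[a_m,1.01\,a_m]$, however far apart they are.

The second half of Theorem \ref{t1} is contained in the next result.

\begin{theorem}\label{t3}
Let $n\ge2$ and let $\omega$ be a weight with $\int_1^\infty\omega(t)t^{-2}dt<\infty$. In each of the following cases there exist operators of the stated form, and eigenbases for them, such that \eqref{rate} holds.
\begin{enumerate}
\item[(a)] The domain is $\Omega=\{(x_1,x')\in\R^n:\ x_1^2/a^2+|x'|^2/b^2<1\}$ and $\Gamma=\{x\in\partial\Omega:\ |x_1|>\eta\}$, where $a>b>0$ and $\eta\in(0,a)$ are arbitrary. The potentials $q_1\ne q_2$ are smooth and nonnegative, and $\lambda_{1,k}=\lambda_{2,k}$ for all $k$.
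\item[(b)] The manifold is $M=[-1,2]\times\bS^{n-1}$, with $\Gamma=\partial M$ and $q_1=q_2=0$. The smooth metrics $g_1,g_2$ agree near $\partial M$ and are not isometric.
\item[(c)] The sets $M$ and $\Gamma$ are as in \emph{(b)}, and $g_1=g_2$. The smooth potentials $q_1,q_2$ vanish near $\partial M$ and are not related by any isometry.
\end{enumerate}
\end{theorem}

By (a), uniqueness under \eqref{weak} can be lost in a strictly convex analytic domain as soon as a part of the boundary of arbitrarily small measure is not observed. The two potentials in (a) are mirror images of each other, under a reflection that fixes no point of $\Gamma$. By (c), uniqueness under \eqref{weak} does not extend from simple manifolds to general ones.

Two limitations should be noted. We do not claim that the condition on the blocks in Corollary \ref{c1} is optimal. Also, for unbounded potentials and $\Gamma\ne\partial M$ we prove only \eqref{kern}, which reduces the problem to the one with exact data.

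The proof of Theorem \ref{t2} uses no geometric optics. Finite speed of propagation between two disjoint pieces of $\Gamma$ gives a gap in the Fourier transform of a spectral measure. We exploit this gap by a variant of the classical gap theorems of Levinson, Beurling and de Branges, for which we refer to \cite{Ko}. Statements (a) and (b) then follow from the known theorems for exact data. Related harmonic analysis was used in dimension one by Makarov and Poltoratski \cite{MP}, and Paley--Wiener functions are combined with the wave equation in \cite{FK}. Logarithmic integrals also occur in \cite{DEHKN,Y}, for local Dirichlet-to-Neumann maps and for disjoint data.

For Theorem \ref{t3} we reflect a bump placed in a potential well. The modes that pass over the bump hardly notice the reflection, and the other modes hardly reach $\Gamma$. Reflected bumps were used by Guillemin and Hezari \cite{GH} to produce one-dimensional semiclassical operators with very close low eigenvalues. Counterexamples for ray transforms with a reflecting boundary appear in \cite{Il}, and transfer matrices on warped products in \cite{Y}. Our quantitative tool is an adiabatic estimate, proved by an iteration in the manner of Neishtadt \cite{Ne}.

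\subsection{Outline}
Section \ref{sec-pre} collects the auxiliary lemmas, and Section \ref{sec-refl} contains the adiabatic estimate. Theorem \ref{t2} and Corollary \ref{c1} are proved in Section \ref{sec-t2}, which depends only on Section \ref{sec-sum}. Theorems \ref{t3} and \ref{t1} are proved in Section \ref{sec-t3}. The Appendix deals with the basic properties of $A$.

\section{Preliminaries}\label{sec-pre}
The letters $c$ and $C$ stand for positive constants whose values may vary.

\subsection{A sum rule for the boundary spectral data}\label{sec-sum}
In this subsection we assume $\lambda_1\ge1$ and write $\mu_k=\sqrt{\lambda_k}$. We show in Appendix \ref{app} that
\begin{equation}\label{weyl}
\mu_k=\kappa k^{1/n}+O(k^{\beta/n}),\qquad \norm{\psi_k}_{L^1(\partial M)}\le C\mu_k^2,
\end{equation}
where $\kappa>0$ and $\beta=n/(2p)<1$. Let $PW_d$ be the space of Schwartz functions on $\R$ whose Fourier transform is supported in $[-d,d]$. Equivalently, these are the Schwartz functions that extend to entire functions of exponential type at most $d$.

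\begin{lemma}\label{l-sum}
Let $f,h\in C^\infty(\partial M,\R)$ have disjoint supports. There is $d>0$ such that, for every even $\Phi\in PW_d$,
\[
\sum_{k\ge1}\Phi(\mu_k)\int_{\partial M}\psi_kf\,dS\ \overline{\int_{\partial M}\psi_kh\,dS}=0 .
\]
\end{lemma}
\begin{proof}
Extend $f,h$ to functions $F,H\in C^\infty(M,\R)$ with disjoint supports, and let $d$ be smaller than the distance between these supports. Green's formula gives
\[
\int_{\partial M}\psi_kf\,dS=\int_M\phi_k\,(-\Delta_g+q)F\,dV-\mu_k^2\int_M\phi_kF\,dV ,
\]
and likewise for $h$. The series therefore splits into four series of the form
\[
\sum_k\mu_k^{2m}\Phi(\mu_k)\int_M\phi_kF'\,dV\ \overline{\int_M\phi_kH'\,dV},\qquad m\in\{0,1,2\},
\]
where $F',H'\in L^p(M)$ are supported in the supports of $F,H$. The functions $s^{2m}\Phi(s)$ are even and belong to $PW_d$. Hence each of the four series vanishes by finite speed of propagation, see \eqref{fsp}.
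\end{proof}

\subsection{Weights and bump functions}\label{sec-w}
Let $\omega$ be a weight with $\int_1^\infty\omega(t)t^{-2}dt<\infty$. Then $\omega$ is continuous and $\omega(t)/t\to0$ as $t\to\infty$. By dominated convergence we can pick $\eta_i\in(0,2^{-i})$ such that $\int_1^\infty\min(\omega(t),\eta_it)t^{-2}dt\le2^{-i}$. The function
\[
W(t)=\sqrt t+\sum_{i\ge1}\min(\omega(t),\eta_it)
\]
is a weight and an increasing bijection of $(0,\infty)$. Each term of the series equals $\omega(t)$ for large $t$, so
\[
\int_1^\infty W(t)t^{-2}dt<\infty,\qquad \lim_{t\to\infty}W(t)/\omega(t)=\infty .
\]
We say that a quantity depending on a large parameter $\tau$ is \emph{negligible} if it is $O(e^{-cW(\tau)})$ for some $c>0$. Since $\sqrt\tau\le W(\tau)\le W(1)\tau$ for $\tau\ge1$, the quantity $e^{-c\tau}$ is negligible, and so is the product of a negligible quantity with a power of $\tau$. Since $W(ct)\ge cW(t)$ for $c\le1$,
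\begin{equation}\label{negl}
\text{a negligible quantity is }O\big(e^{-\omega(k^{1/n})}\big)\text{ whenever }\tau\ge ck^{1/n}.
\end{equation}

For a compact interval $I$ and $K\ge1$, let $\cC_K(I)$ be the set of $u\in C^\infty(I,\R)$ such that
\[
\sup_I|u^{(m)}|\le K^{m+1}\,m!\,\big(\tau/W(\tau)\big)^m\quad\text{for all }\tau\ge1\text{ and all integers }0\le m\le W(\tau).
\]
Every real analytic function on $I$ lies in some $\cC_K(I)$. Let $u\in\cC_K(I)$, and let $\Pi$ be its Taylor polynomial of degree $\lfloor W(\tau)\rfloor$ at $x_0\in I$. Then
\begin{equation}\label{taylor}
|\Pi(z)-u(x_0)|\le K\sum_{m\ge1}(4K^2)^{-m}\le\frac1{3K}\quad\text{for }z\in\mathbb C,\ |z-x_0|\le R:=\frac{W(\tau)}{4K^3\tau}.
\end{equation}
We may apply Cauchy's inequalities to sums, products and reciprocals of such polynomials. It follows that if $u,v\in\cC_K(I)$, then $u+v$, $uv$ and, when $u\ge1/K$, also $1/u$ belong to $\cC_{K'}(I)$, with $K'$ depending only on $K$.

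\begin{lemma}\label{l-bump}
For every $\alpha>0$ there is a nonnegative $Q\in C_c^\infty(0,\alpha)$, $Q\not\equiv0$, such that $Q$, $Q'$ and $Q''$ belong to $\cC_K([-\alpha,\alpha])$ for some $K$.
\end{lemma}
\begin{proof}
Put $t_m=W^{-1}(m)$ for $m\ge1$. Then $\sum_m1/t_m=\int_{t_1}^\infty\lfloor W(t)\rfloor t^{-2}dt<\infty$. For any summable sequence $\ell_0\ge\ell_1\ge\dots>0$, the infinite convolution in \cite[Theorem 1.3.5]{H1} is a smooth function $Q_0\ge0$ of integral one, supported in $[0,\sum\ell_m]$, with $|Q_0^{(m)}|\le2^m/(\ell_0\cdots\ell_m)$. Take $\ell_0=\ell_1$ and $\ell_m=c/t_m$, with $c$ so small that $\sum\ell_m<\alpha/2$. This gives $|Q_0^{(m)}|\le C^{m+1}t_1\cdots t_m$.

If $i\le W(\tau)$, then $t_i\le\tau$, and so $i/t_i=W(t_i)/t_i\ge W(\tau)/\tau$. Thus $t_1\cdots t_m\le m!\,(\tau/W(\tau))^m$ for $m\le W(\tau)$. We let $Q$ be the convolution of $Q_0$ with a nonzero nonnegative function in $C_c^\infty(0,\alpha/2)$.
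\end{proof}

\subsection{Decay in the forbidden region}
We need the following form of Agmon's estimate.

\begin{lemma}\label{l-agmon}
Let $w>0$ and $V$ be smooth on a bounded open interval $J$. Let $Y\in L^2(J,w\,dx)$ be a real solution of $(wY')'=wVY$ such that $wYY'\to0$ at both ends of $J$. Assume that $V\ge-2\tau^2$ on $J$ and that $V\ge2c_0^2\tau^2$ for $|x|\ge\alpha_1$, where $c_0>0$. Then, for $\alpha_2>\alpha_1$,
\[
\int_{J\cap\{|x|\ge\alpha_2\}}wY^2dx\le2c_0^{-2}e^{-2c_0(\alpha_2-\alpha_1)\tau}\int_JwY^2dx .
\]
\end{lemma}
\begin{proof}
Let $\zeta=\exp(c_0\tau(|x|-\alpha_1)_+)$. Multiplying the equation by $\zeta^2Y$ and integrating by parts, we get
\[
\int_Jw\big(|(\zeta Y)'|^2+(V\zeta^2-\zeta'^2)Y^2\big)dx=0 .
\]
Hence $c_0^2\int_{|x|\ge\alpha_1}w\zeta^2Y^2\le2\int_{|x|\le\alpha_1}wY^2$, which implies the claim.
\end{proof}

\section{Asymptotic invariance under reflection}\label{sec-refl}
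We keep the weight $W$ of Section \ref{sec-w}.

\begin{proposition}\label{p-refl}
Let $I=[-\alpha,\alpha]$, and let $P\in\cC_K(I)$ satisfy $P\ge1/K$ on $I$ and $P(x)=P(-x)$ for $x$ near $\alpha$. Let $y,z$ be real solutions of
\[
y''+\tau^2P(x)y=0,\qquad z''+\tau^2P(-x)z=0,
\]
with the same Cauchy data at $-\alpha$, normalized by $|y(-\alpha)|+|y'(-\alpha)|=1$. Then, for $\tau\ge\tau_0$,
\[
|y(\alpha)-z(\alpha)|+|y'(\alpha)-z'(\alpha)|+\Big|\int_I(y^2-z^2)dx\Big|\le Ce^{-cW(\tau)},
\]
where $\tau_0$, $c$ and $C$ depend only on $\alpha$, $K$ and $W$.
\end{proposition}
\begin{proof}
\noindent{\it Step 1: An approximate solution of the Riccati equation.}
We wish to define, with the principal square root,
\[
u_{-1}=0,\qquad u_{m+1}=\big(P+iu_m'/\tau\big)^{1/2}.
\]
Fix $x_0\in I$, and let $\Pi$ be the Taylor polynomial of $P$ at $x_0$ of degree $N=\lfloor W(\tau)\rfloor$. We first run the iteration with $\Pi$ in place of $P$, and call the iterates $U_m$. Let $R$ be as in \eqref{taylor}, let $B=9K^{3/2}$, and let $D_m$ be the open disc with center $x_0$ and radius $R-mB/\tau$. We claim that, as long as this radius is positive, $U_m$ is holomorphic on $D_m$ and satisfies there
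\begin{equation}\label{ind}
\re U_m^2\ge\frac1{3K},\qquad |U_m-U_{m-1}|\le2^{-m}\sqrt{2K}.
\end{equation}
For $m=0$ this follows from \eqref{taylor}. Suppose that it holds up to $m$. Then $|U_m|\le2\sqrt{2K}$ on $D_m$, and Cauchy's inequality gives $|U_m'|/\tau\le2\sqrt{2K}/B\le1/(3K)$ on $D_{m+1}$. Since $\re\Pi\ge2/(3K)$, the function $U_{m+1}$ is well defined on $D_{m+1}$ and satisfies the first bound. That bound implies that $\re U_m$ and $\re U_{m+1}$ are at least $1/(2\sqrt K)$. Therefore, on $D_{m+1}$,
\[
|U_{m+1}-U_m|=\frac{|U_m'-U_{m-1}'|}{\tau|U_{m+1}+U_m|}\le\frac{\sqrt K}{B}\,2^{-m}\sqrt{2K}\le2^{-m-1}\sqrt{2K}.
\]
This proves \eqref{ind}.

Put $L=\lfloor R\tau/(2B)\rfloor$. For large $\tau$ we have $L\ge cW(\tau)$ and $L+1\le N$, and $D_{L+1}$ is not empty. By induction on $m\le L+1$, carried out for all $x_0$ simultaneously, $u_m$ is well defined and smooth on $I$, and it has the same derivatives as $U_m$ at $x_0$ up to order $N-m$. Hence $u=u_L$ satisfies
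\begin{equation}\label{ric}
c\le\re u\le|u|\le C,\qquad e:=u^2-P-iu'/\tau=u_L^2-u_{L+1}^2=O(2^{-L}).
\end{equation}
In particular $e$ is negligible. The same induction shows that $u(-x)=\overline{u(x)}$ for $x$ near $\pm\alpha$.

\smallskip
\noindent{\it Step 2: The Cauchy data at $\alpha$.}
Let $Z=y'-i\tau uy$. As $y$ is real, \eqref{ric} shows that $|Z|$ is comparable to $\tau|y|+|y'|$. A direct computation gives $Z'=-i\tau uZ+\tau^2ey$. Together with the imaginary part of the definition of $e$, this yields
\begin{equation}\label{Z}
Z'/Z=-i\tau u+O(\tau|e|),\qquad 2\tau\im u=(\log\re u)'+O(\tau|e|).
\end{equation}
Thus $|Z|^2/\re u$ is almost constant. Consequently, for every real solution $y$, the values of $\tau|y|+|y'|$ at any two points of $I$ are comparable, uniformly in $\tau$.

The function $\tilde u(x)=\overline{u(-x)}$ satisfies \eqref{ric} with $P(-x)$ and $\overline{e(-x)}$ in place of $P$ and $e$, and it equals $u$ at $\pm\alpha$. Put $\tilde Z=z'-i\tau\tilde uz$. Then $\tilde Z(-\alpha)=Z(-\alpha)$, and the first part of \eqref{Z}, applied to $Z$ and $\tilde Z$, gives
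\[
\frac{\tilde Z(\alpha)}{Z(\alpha)}=\exp\Big(-2\tau\int_I\im u\,dx+O(\tau\sup|e|)\Big).
\]
The exponent is negligible by the second part of \eqref{Z}, because $\re u(\alpha)=\re u(-\alpha)$. Since $|Z(\alpha)|\le C\tau$, the number $Z(\alpha)-\tilde Z(\alpha)$ is negligible. Its modulus is comparable to the value of $\tau|y-z|+|y'-z'|$ at $\alpha$, so the first two terms are estimated.

\smallskip
\noindent{\it Step 3: The norms.}
For $\epsilon\in(0,1)$, let $y_\epsilon,z_\epsilon$ be defined as $y,z$, with the same Cauchy data at $-\alpha$ and with $P+\epsilon\in\cC_{K+1}(I)$ in place of $P$. Then
\[
\tau^2\epsilon\int_Iyy_\epsilon\,dx=(y'y_\epsilon-yy_\epsilon')(\alpha),\qquad \tau^2\epsilon\int_Izz_\epsilon\,dx=(z'z_\epsilon-zz_\epsilon')(\alpha).
\]
By Step 2, the right-hand sides differ by $O(e^{-cW(\tau)})$, uniformly in $\epsilon$. The bounds on solutions from Step 2 and variation of constants give $|y_\epsilon-y|+|z_\epsilon-z|\le C\tau\epsilon$ on $I$. Therefore
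\[
\Big|\int_I(y^2-z^2)dx\Big|\le C\tau\epsilon+C\epsilon^{-1}e^{-cW(\tau)},
\]
and we conclude by taking $\epsilon=e^{-cW(\tau)/2}$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec-t2}
Adding the same constant to $q_1$ and $q_2$, we may assume that $\lambda_{j,1}\ge1$. We write $\mu_{j,k}=\lambda_{j,k}^{1/2}$. Either $\rho\equiv\infty$ or $\rho(t)\le t+C$, so the function $r(t)=\min(\rho(t),t)$ also satisfies \eqref{crit}. In particular $r$ is unbounded, and hence $\delta_k\to0$ along a subsequence. It follows that \eqref{weyl} holds for both operators with the same $\kappa$. We may also use the same $\beta<1$ for both.

\smallskip
\noindent{\it Step 1: A Cauchy transform.}
Fix real $f,h\in C_c^\infty(\Gamma)$ with disjoint supports, and put
\[
c_{j,k}=\int_\Gamma\psi_{j,k}f\,dS\ \overline{\int_\Gamma\psi_{j,k}h\,dS},\qquad
S(\Phi)=\sum_{k\ge1}\sum_\pm\big(c_{1,k}\Phi(\pm\mu_{1,k})-c_{2,k}\Phi(\pm\mu_{2,k})\big).
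\]
By \eqref{weyl},
\begin{equation}\label{cb}
|c_{j,k}|\le Ck^{4/n},\qquad|c_{1,k}-c_{2,k}|\le Ck^{2/n}\delta_k,\qquad|\mu_{1,k}-\mu_{2,k}|\le\delta_k .
\end{equation}
The surface measures of $g_1$ and $g_2$ differ on $\Gamma$ by a smooth positive factor, which can be absorbed into $f$ and $h$. Also, $S(\Phi)$ depends only on the even part of $\Phi$. So Lemma \ref{l-sum} provides $d>0$ such that $S$ vanishes on $PW_{2d}$.

Fix $\chi\in PW_d$ and set
\[
G(z)=S\Big(\frac{\chi}{\cdot-z}\Big).
\]
This function is meromorphic in $\mathbb C$ with real poles, and it is bounded for $\im z\ge1$. Let $\Theta$ be entire of exponential type at most $d$ and bounded on $\R$. For nonreal $z$, the function $s\mapsto\chi(s)(\Theta(s)-\Theta(z))/(s-z)$ belongs to $PW_{2d}$. Hence
\begin{equation}\label{mult}
\Theta(z)G(z)=S\Big(\frac{\chi\Theta}{\cdot-z}\Big).
\end{equation}

\smallskip
\noindent{\it Step 2: An upper bound.}
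We claim that there is $C_0$ such that
\begin{equation}\label{Gb}
|G(\kappa t+i)|\le Ce^{-cr(t)}\quad\text{whenever }t\ge1\text{ and }r(t)\ge C_0t^\beta .
\end{equation}
Write $r=r(t)$ and $z=\kappa t+i$. Let $N=\lfloor d\kappa r/(4e)\rfloor$, which is at least $1$ if $C_0$ is large. We apply \eqref{mult} with
\[
\Theta(s)=\left(\frac{\sin\big(d(s-\kappa t)/N\big)}{d(s-\kappa t)/N}\right)^N .
\]
We have $\Theta(z)\ge1$. On the real axis, $|\Theta|\le1$ and $|\Theta'|\le d$, and $|\Theta(s)|\le e^{-N}$ when $|s-\kappa t|\ge\kappa r/4$. In particular, $\Phi=\chi\Theta/(\cdot-z)$ satisfies $|\Phi(s)|+|\Phi'(s)|\le C_m(1+|s|)^{-m}$ for every $m$, uniformly in $t$. We split the series $S(\Phi)$ according to the size of $D_k=|k^{1/n}-t|$.

If $D_k\le r/2$, the definition of $\rho$ gives $\delta_k\le e^{-r/2}$. By \eqref{cb} and the mean value theorem, the $k$-th term of $S(\Phi)$ is then at most $Ck^{-2}e^{-r/2}$ in modulus.

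If $D_k>r/2$, then $D_k\ge C_0t^\beta/2$. For large $C_0$, \eqref{weyl} gives
\[
|\mu_{j,k}-\kappa t|\ge\kappa D_k-C(t^\beta+D_k^\beta)\ge\kappa D_k/2\ge\kappa r/4 .
\]
Also $|-\mu_{j,k}-\kappa t|\ge\kappa t\ge\kappa r/4$. So the $k$-th term is at most $Ck^{-2}e^{-N}$ in modulus. Summing over $k$ proves \eqref{Gb}.

\smallskip
\noindent{\it Step 3: Proof of \eqref{kern}.}
Since $G$ is bounded on the line $\im z=1$, \eqref{Gb} implies
\[
\log|G(\kappa t+i)|\le C-c\,\big(r(t)-C_0t^\beta\big),\qquad t\ge1 .
\]
As $\beta<1$ and $r$ satisfies \eqref{crit}, we obtain
\[
\int_\R\frac{\log|G(x+i)|}{1+x^2}\,dx=-\infty .
\]
A bounded holomorphic function in a half-plane with a divergent logarithmic integral is identically zero \cite[Chapter III]{Ko}. Thus $G\equiv0$, and all its residues vanish. Given $\mu>0$, we can choose $\chi\in PW_d$ with $\chi(\mu)\ne0$. We conclude that
\[
\sum_{\mu_{1,k}=\mu}c_{1,k}=\sum_{\mu_{2,k}=\mu}c_{2,k}.
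\]
This holds for all $f,h$ with disjoint supports. The two sides of \eqref{kern} are locally integrable, so they agree almost everywhere outside the diagonal of $\Gamma\times\Gamma$. The diagonal has measure zero because $n\ge2$, and \eqref{kern} follows.

\smallskip
\noindent{\it Step 4: End of the proof.}
In cases (a) and (b), unique continuation from Cauchy data shows that the restrictions to $\Gamma$ of the $\psi_{j,k}$ associated with one eigenvalue are linearly independent. For unbounded potentials this uses \cite{JK}. By \eqref{kern}, each $\lambda$ has the same multiplicity for both operators, and the two families of traces are related by a unitary matrix. After a change of orthonormal basis in each eigenspace of the second operator, we therefore have
\begin{equation}\label{exact}
\lambda_{1,k}=\lambda_{2,k}\quad\text{and}\quad\psi_{1,k}=\psi_{2,k}\ \text{on }\Gamma,\qquad\text{for all }k\ge1 .
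\end{equation}
It remains to quote the uniqueness theorems for exact data. For smooth coefficients and any $\Gamma$, \eqref{exact} implies the existence of the isometry in (a), by \cite[Section 4.4]{KKL}; the version for the wave equation is \cite[Theorem 1.1]{KOP}. For a convex domain, bounded potentials and any $\Gamma$, \eqref{exact} implies $q_1=q_2$ by \cite[Theorem 1.1]{KMO}. For $n\ge3$, potentials in $L^{n/2}(\Omega)$ and $\Gamma=\partial\Omega$, it implies $q_1=q_2$ by \cite{P}. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
On $J_m=[a_m^{1/n},b_m^{1/n}]$ we have $\rho(t)\ge\operatorname{dist}(t,\partial J_m)$. Hence
\[
\int_{J_m}\frac{\rho(t)}{t^2}\,dt\ge\frac14\big(1-(a_m/b_m)^{1/n}\big)^2\ge\frac1{4n^2}(1-a_m/b_m)^2 ,
\]
and \eqref{crit} follows by summing over $m$.
\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t1}}\label{sec-t3}
In the first two subsections, $W$ is the weight associated with $\omega$ in Section \ref{sec-w}. It is enough to prove \eqref{rate} for large $k$.

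\subsection{The ellipsoid: proof of Theorem \ref{t3}(a)}
After a dilation we may assume that $a=\cosh s_0$ and $b=\sinh s_0$, so that the foci are $\pm e_1$. We use the spheroidal coordinates
\[
x=(\xi_1\cosh s,\ \xi'\sinh s),\qquad0<s\le s_0,\qquad\xi=(\sin\theta,\ \varphi\cos\theta)\in\bS^{n-1},
\]
where $|\theta|\le\pi/2$ and $\varphi\in\bS^{n-2}$. They cover $\overline\Omega$ except for the segment between the foci. We have
\[
|x\pm e_1|=\cosh s\pm\sin\theta,\qquad D:=\cosh^2s-\sin^2\theta=|x+e_1|\,|x-e_1| .
\]
Thus $\cosh s$, $\sin\theta$ and $D$ are smooth functions of $x$ away from the foci. Define $\alpha\in(0,\pi/8)$ by $a\sin4\alpha=\eta$, so that $\Gamma=\{s=s_0,\ |\theta|>4\alpha\}$. With $Q$ from Lemma \ref{l-bump}, we set
\[
q_1=Q(\theta)/D,\qquad q_2=Q(-\theta)/D .
\]
These functions vanish for $|\theta|\ge\alpha$, and in particular near the foci. They are therefore smooth on $\overline\Omega$. They are nonnegative and distinct. Since $q_2=q_1\circ\iota$, where $\iota(x_1,x')=(-x_1,x')$, the two operators have the same eigenvalues.

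\smallskip
\noindent{\it Step 1: Separation of variables.}
Let $X_{ij}=x_i\partial_j-x_j\partial_i$, let $\Delta_\varphi=\sum_{2\le i<j}X_{ij}^2$, and let $\Delta_\xi$ be the Laplacian of $\bS^{n-1}$ acting in the variable $\xi$. The Euclidean metric is $D(ds^2+d\theta^2)+\sinh^2s\cos^2\theta\,d\varphi^2$. Hence $D(-\Delta+q_1-\lambda)=\mathcal R_\lambda+\mathcal B_\lambda$, with the commuting operators
\begin{align*}
\mathcal R_\lambda&=-(\sinh s)^{2-n}\partial_s(\sinh s)^{n-2}\partial_s-(\sinh s)^{-2}\Delta_\varphi-\lambda\cosh^2s,\\
\mathcal B_\lambda&=-\Delta_\xi+\lambda\sin^2\theta+Q(\theta).
\end{align*}
We also have the identity
\[
\Delta_\xi+\xi_1^2\Delta=\partial_1^2+\sum_{1\le i<j}X_{ij}^2 .
\]
Indeed, both sides annihilate constants and multiply each $x_i$ by $1-n$, and both second order parts are given by the quadratic form $v\mapsto v_1^2+|x|^2|v|^2-(x\cdot v)^2$. It follows that, on the Dirichlet eigenspace of $-\Delta+q_1$ with eigenvalue $\lambda$, the operator $\mathcal B_\lambda$ agrees with
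\[
-\partial_1^2-\sum_{1\le i<j}X_{ij}^2+q_1\cosh^2s .
\]
This operator is formally symmetric and has smooth coefficients on $\overline\Omega$. If $\phi$ lies in the eigenspace, then $\mathcal B_\lambda\phi$ is thus smooth on $\overline\Omega$. It vanishes on $\partial\Omega$ because $\mathcal B_\lambda$ is tangential, and it solves the eigenvalue equation because $\mathcal B_\lambda$ commutes with $\mathcal R_\lambda$. So $\mathcal B_\lambda$ is a symmetric endomorphism of the eigenspace.

We can therefore choose the orthonormal basis $(\phi_{1,k})$ to consist of real joint eigenfunctions of $\mathcal B_\lambda$ and $\Delta_\varphi$. When $n=2$ we have $\Delta_\varphi=0$, and we require instead that each $\phi_{1,k}$ be even or odd in $x_2$.

Fix $k$ and write $\lambda=\lambda_{1,k}$. The function $D^{1/2}\psi_{1,k}=\partial_s\phi_{1,k}|_{s=s_0}$ is a nonzero smooth joint eigenfunction on $\bS^{n-1}$. Let $\sigma\ge0$ be its eigenvalue for $-\Delta_\varphi$, and $E+\sigma$ its eigenvalue for $\mathcal B_\lambda$. Its coefficients with respect to the spherical harmonics in $\varphi$ solve
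\begin{equation}\label{ang}
(wY')'=w\,(U+Q-E)Y,\qquad w=\cos^{n-2}\theta,\qquad U=\lambda\sin^2\theta+\sigma\tan^2\theta .
\end{equation}
Smoothness at a pole $\theta=\pm\pi/2$ selects a one-dimensional space of solutions. For $n\ge3$ this follows from the Frobenius method. For $n=2$ the parity imposes a Neumann or a Dirichlet condition. Hence
\[
\psi_{1,k}=D^{-1/2}Y(\theta)H(\varphi),
\]
where $Y\not\equiv0$ solves \eqref{ang} and $wYY'\to0$ at the poles. Multiplying \eqref{ang} by $Y$ and integrating shows that $E\ge0$. On $[\alpha,\pi/2)$, the functions $Y(\theta)$ and $Y(-\theta)$ solve the same equation with the same condition at the pole. So there is $\gamma\ne0$ such that
\begin{equation}\label{gam}
Y(\theta)=\gamma Y(-\theta),\qquad\alpha\le\theta<\pi/2 .
\end{equation}
We choose $\phi_{2,k}=\operatorname{sgn}(\gamma)\,\phi_{1,k}\circ\iota$. Then
\begin{equation}\label{ratio}
\psi_{2,k}=|\gamma|^{\mp1}\psi_{1,k}\quad\text{on }\Gamma\cap\{\pm\theta>0\}.
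\end{equation}

\smallskip
\noindent{\it Step 2: Comparison of the traces.}
Let $\tau=(\lambda+\sigma+E)^{1/2}$, so that $\tau\ge ck^{1/n}$. By elliptic regularity, $\norm{\psi_{1,k}}_{L^2(\partial\Omega)}\le C\tau^2$. In view of \eqref{negl}, it suffices to show that $\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}$ is negligible. All the constants below are independent of $k$.

Suppose first that $E\le U(2\alpha)$. Then $\tau^2\le C(\lambda+\sigma)$, and for $|\theta|\ge3\alpha$ we have
\[
U+Q-E\ge U(3\alpha)-U(2\alpha)\ge c\tau^2 .
\]
Lemma \ref{l-agmon} gives $\norm{\psi_{1,k}}_{L^2(\Gamma)}\le Ce^{-c\tau}\norm{\psi_{1,k}}_{L^2(\partial\Omega)}$. As $\iota(\Gamma)=\Gamma$, both traces are negligible in $L^2(\Gamma)$.

Suppose now that $E>U(2\alpha)$. Then $E\ge c\tau^2$. Since $U(\alpha)\le(1-c)U(2\alpha)$, we get $E-U\ge c\tau^2$ on $I=[-\alpha,\alpha]$. The function $y=w^{1/2}Y$ solves $y''+\tau^2Py=0$, where
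\[
P=\tau^{-2}\big(E-\lambda\sin^2\theta-\sigma\tan^2\theta-Q-w^{-1/2}(w^{1/2})''\big).
\]
The numbers $E/\tau^2$, $\lambda/\tau^2$ and $\sigma/\tau^2$ lie in $[0,1]$. So, for large $\tau$, the function $P$ satisfies the assumptions of Proposition \ref{p-refl} with a fixed $K$. By \eqref{gam}, the solution $z$ of that proposition is $z(\theta)=\gamma^{-1}y(-\theta)$. With the normalization used there,
\[
|y(\alpha)-z(\alpha)|+|y'(\alpha)-z'(\alpha)|=|\gamma-\gamma^{-1}| .
\]
Therefore $\big||\gamma|^{\pm1}-1\big|\le|\gamma-\gamma^{-1}|$ is negligible, and \eqref{ratio} completes the proof of (a). \qed

\subsection{The cylinder: proof of Theorem \ref{t3}(b) and (c)}
Take $Q$ from Lemma \ref{l-bump} with $\alpha=1/4$, and let $Q_1(x)=Q(x)$ and $Q_2(x)=Q(-x)$. On $M=[-1,2]\times\bS^{n-1}$ we set
\[
g_j=dx^2+\frac{g_{\bS^{n-1}}}{T+h_j(x)},\qquad h_j=x^2-\epsilon_1Q_j,\qquad q_j=\epsilon_2Q_j .
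\]
In case (b) we take $\epsilon_2=0$ and $\epsilon_1>0$ so small that $xh_j'(x)>0$ for $x\ne0$. In case (c) we take $\epsilon_1=0$ and $\epsilon_2>0$ so small that $q_j\le1/2$. In both cases $0\le h_j\le x^2$. The large parameter $T$ is chosen below.

The two boundary components have different volumes. So an isometry from $g_1$ to $g_2$ preserves each of them, and hence preserves the function $x$. The volumes of the level sets of $x$ then force $h_1=h_2$. Thus there is no isometry in case (b), and no isometry carries $q_1$ to $q_2$ in case (c).

Let $r_j=(T+h_j)^{-(n-1)/4}$. The $j$-th operator has an orthonormal eigenbasis of functions $r_j^{-1}y(x)H(\xi)$. Here $H$ runs through an orthonormal basis of spherical harmonics, with eigenvalues $\sigma=\ell(\ell+n-2)$, $\ell\ge0$, and $y$ runs through the normalized Dirichlet eigenfunctions on $[-1,2]$ of
\[
L_{j,\sigma}=-\partial_x^2+\sigma h_j+V_j,\qquad V_j=r_j''/r_j+q_j .
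\]
Let $E_{j,\sigma,1}<E_{j,\sigma,2}<\dots$ be the eigenvalues of $L_{j,\sigma}$. The eigenvalues on $M$ are
\[
\lambda_{j,\sigma,i}=E_{j,\sigma,i}+T\sigma .
\]
We take $T\in[T_0,T_0+1]$, with $T_0\ge1$ so large that $|V_j|\le1$ and $|\partial_TV_j|\le1/4$. Then $E_{j,\sigma,i}\ge(\pi i/3)^2-1>0$, and $\lambda_{j,\sigma,i}$ is comparable to $\sigma+i^2$. With an eigenvalue $E$ of $L_{j,\sigma}$ we associate $\tau=(E+\sigma)^{1/2}$. The function $V_j$ is a polynomial in $q_j$, $h_j'$, $h_j''$ and $(T+h_j)^{-1}$. By Section \ref{sec-w}, $h_j$ and $V_j$ therefore belong to some $\cC_K([-1/4,1/4])$.

\smallskip
\noindent{\it Step 1: Separation of the eigenvalues.}
Let $y,y_*$ be normalized real eigenfunctions of $L=L_{j,\sigma}$ with eigenvalues $E$ and $E+\epsilon$, where $0<\epsilon\le1$. We claim that
\begin{equation}\label{gap}
\epsilon\ge c\,(E+4)^{-2}.
\end{equation}
The Wronskian of $y,y_*$ at $0$ has modulus $\epsilon|\int_{-1}^0yy_*|\le\epsilon$. So the matrix of their Cauchy data at $0$ has a singular value at most $\sqrt\epsilon$. Hence there is a real combination $v$ of $y$ and $y_*$ with $\norm v_{L^2}=1$ and $v(0)^2+v'(0)^2\le\epsilon$. The function $F=(L-E)v$ has $\norm F_{L^2}\le\epsilon$.

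On the interval $J=\{\sigma h_j\le E+3\}$, the function $m=E+4-\sigma h_j$ is at least $1$, and it does not increase as $x$ moves away from $0$. So the derivative of $\mathcal E=v'^2+mv^2$ in the direction away from $0$ is at most $6\mathcal E+F^2$. Gronwall's lemma gives $\int_Jv^2\le C(E+4)\epsilon$. On the other hand,
\[
1\ge\int Fv\,dx\ge\int(\sigma h_j+V_j-E)v^2dx\ge2-(E+3)\int_Jv^2dx .
\]
These two inequalities prove \eqref{gap}.

If $\sigma>\sigma'$, then $\partial_T(\lambda_{1,\sigma,i}-\lambda_{1,\sigma',i'})\ge\sigma-\sigma'-1/2\ge1/2$. Put $\Sigma=\sigma+i^2+\sigma'+i'^2$. The set of $T$ for which $|\lambda_{1,\sigma,i}-\lambda_{1,\sigma',i'}|\le\Sigma^{-3}$ has measure at most $4\Sigma^{-3}$, and these bounds are summable over $(\sigma,i,\sigma',i')$. By the Borel--Cantelli lemma we can fix a value of $T$ that lies in only finitely many of these sets. Together with \eqref{gap}, this gives
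\begin{equation}\label{gap2}
|\lambda_{1,\sigma,i}-\lambda_{1,\sigma',i'}|\ge c\,\lambda_{1,\sigma,i}^{-3}\quad\text{if }(\sigma',i')\ne(\sigma,i)\text{ and }\lambda_{1,\sigma,i}\text{ is large}.
\end{equation}

\smallskip
\noindent{\it Step 2: Quasimodes.}
Let $y$ be a normalized real eigenfunction of $L_{1,\sigma}$ with eigenvalue $E$, and assume that $\tau$ is large. The equation gives $|y''|\le C\tau^2|y|$, so $\norm y_{H^2}\le C\tau^2$. We construct $v\in H^2\cap H_0^1(-1,2)$ such that
\begin{equation}\label{quasi}
\norm{(L_{2,\sigma}-E)v}_{L^2}+\big|\norm v_{L^2}-1\big|+|(v-y)'(-1)|+|(v-y)'(2)|\quad\text{is negligible}.
\end{equation}

If $E\le\sigma/4$, then $\sigma h_1+V_1-E\ge c\tau^2$ for $|x|\ge3/4$. By Lemma \ref{l-agmon} and the equation, $y$ is negligible in $H^2$ on $\{|x|\ge7/8\}$. On $[-1,1]$ the operator $L_{2,\sigma}$ is the reflection of $L_{1,\sigma}$. So we may take $v(x)=\zeta(x)y(-x)$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ on $[-7/8,7/8]$.

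If $E>\sigma/4$, then $P=\tau^{-2}(E-\sigma h_1-V_1)\ge c$ on $[-1/4,1/4]$, and Proposition \ref{p-refl} applies with a fixed $K$. The two operators coincide outside this interval. Let $z$ be the solution of $(L_{2,\sigma}-E)z=0$ on $[-1,1/4]$ that equals $y$ on $[-1,-1/4]$. The Cauchy data of $z-y$ at $1/4$ and the integral $\int_{-1}^{1/4}(z^2-y^2)$ are negligible. We take $v=z$ on $[-1,1/4]$, and
\[
v(x)=y(x)+\zeta(x)\big((z-y)(1/4)+(z-y)'(1/4)\,(x-1/4)\big)\quad\text{on }[1/4,2].
\]
Then \eqref{quasi} holds in this case too.

\smallskip
\noindent{\it Step 3: End of the proof.}
By \eqref{quasi}, \eqref{gap} and the spectral theorem, $L_{2,\sigma}$ has an eigenvalue $\tilde E$ and a normalized eigenfunction $\tilde y$ such that $\tilde E-E$ and $\norm{\tilde y-v}_{L^2}$ are negligible. Then $(L_{2,\sigma}-E)(\tilde y-v)$ is negligible in $L^2$, so $\tilde y-v$ is negligible in $H^2$. Hence $\tilde y'-y'$ is negligible at both endpoints.

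The roles of the two operators can be exchanged. By \eqref{gap}, the resulting correspondences between eigenvalues are increasing and inverse to each other. If $\sigma$ is large, they are defined on the whole spectra, so they match $E_{1,\sigma,i}$ with $E_{2,\sigma,i}$ for every $i$. For each of the finitely many remaining $\sigma$ the same is true for large $i$, because $E_{j,\sigma,i}=(\pi i/3)^2+O(1)$.

Thus $\lambda_{1,\sigma,i}-\lambda_{2,\sigma,i}$ is negligible for all but finitely many $(\sigma,i)$. By \eqref{gap2}, the two families $(\lambda_{j,\sigma,i})$ are arranged in the same order beyond a common finite set of labels. We use the same spherical harmonics for both operators. Then, for large $k$, the eigenfunctions $\phi_{1,k}$ and $\phi_{2,k}$ can be taken to be $r_1^{-1}yH$ and $r_2^{-1}\tilde yH$. Since $g_1=g_2$ near $\partial M$, the discrepancy $\delta_k$ is negligible. As $\tau$ is comparable to $k^{1/n}$, \eqref{negl} yields \eqref{rate}. \qed

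\subsection{Proof of Theorem \ref{t1}}
Assume (i) and \eqref{rate}. Considering separately the indices with $k^{1/n}\le t/2$ and those with $k^{1/n}>t/2$, we find
\[
\rho(t)\ge\min\big(t/2,\ \omega(t/2)-C\big)\ge c\,\omega(t)-C,\qquad t\ge1 .
\]
So \eqref{crit} holds, and Theorem \ref{t2}(a) gives (iii). It also gives (ii), because an isometry of $\overline\Omega$ that fixes $\Gamma$ pointwise is the identity. If (i) fails, then (ii) and (iii) fail by Theorem \ref{t3}(a) and (b). \qed

\appendix
\section{The Dirichlet realization of $-\Delta_g+q$}\label{app}
Let $\beta=n/(2p)$. The inequalities of H\"older, Gagliardo--Nirenberg and Young give, for $u\in H_0^1(M)$ and $0<\epsilon<1$,
\[
\int_M|q||u|^2dV\le C\norm q_{L^p}\norm{\nabla u}_{L^2}^{2\beta}\norm u_{L^2}^{2-2\beta}\le\epsilon\norm{\nabla u}_{L^2}^2+C\epsilon^{-\beta/(1-\beta)}\norm u_{L^2}^2 .
\]
Hence the form $\int_M(|\nabla u|^2+q|u|^2)dV$ is closed and bounded below on $H_0^1(M)$. It defines a self-adjoint operator $A$ with compact resolvent. From now on we assume that $A\ge1$.

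Let $\lambda_k^0$ be the eigenvalues for $q=0$. The min-max principle, with $\epsilon=(\lambda_k^0)^{\beta-1}$ for large $k$, gives $\lambda_k=\lambda_k^0+O((\lambda_k^0)^\beta)$. Weyl's law with remainder \cite[Section 17.5]{H3} reads $(\lambda_k^0)^{1/2}=\kappa k^{1/n}+O(1)$. Since $2\beta-1<\beta$, the first part of \eqref{weyl} follows.

Let $r=2n/(n+2)$ if $n\ge3$, and let $1<r<\min(p,2)$ if $n=2$. Then $L^p\subset L^r\subset H^{-1}$ and $\norm{qu}_{L^r}\le C\norm u_{H^1}$. Elliptic regularity in $L^r$ gives $\norm{\phi_k}_{W^{2,r}}\le C\lambda_k$. This defines $\psi_k$, justifies Green's formula, and proves the second part of \eqref{weyl}.

Finally, let $\Phi\in PW_d$ be even, and let $F,H\in L^r(M)$ have supports at distance greater than $d$. We claim that
\begin{equation}\label{fsp}
\sum_k\Phi(\mu_k)\int_M\phi_kF\,dV\ \overline{\int_M\phi_kH\,dV}=0 .
\end{equation}
The series equals $\int_MF\,\Phi(\sqrt A)\overline H\,dV$, and
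\[
\Phi(\sqrt A)=\frac1{2\pi}\int_{-d}^d\widehat\Phi(t)\cos(t\sqrt A)\,dt .
\]
For smooth $q$ and $F,H\in L^2$, the claim is therefore the usual finite speed of propagation for the wave equation. If smooth potentials converge to $q$ in $L^p$, the form bound above shows that the operators converge in the norm resolvent sense. This gives \eqref{fsp} for $q\in L^p$ and $F,H\in L^2$. The general case follows by truncating $F$ and $H$, since $\Phi(\sqrt A)$ is bounded from $H^{-1}(M)$ to $H_0^1(M)$.

\end{document}
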